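\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\FE}{\mathrm{FE}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Matrix}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title[Transfer operators and period functions]{Eigenfunctions of transfer
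operators and period functions for Hecke triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and M\"uhlenbruch matched the $1$-eigenfunctions of the nearest
integer transfer operator with eigenfunctions of Mayer's operator, for the
modular group and $0<\re s<1$, $s\ne\frac12$. We extend this to all cofinite
Hecke triangle groups and to all $s$ outside the poles and an explicit discrete
set, on which the correspondence breaks down. It follows that the
$1$-eigenfunctions of the operator of Mayer, M\"uhlenbruch and Str\"omberg
correspond to Maass forms, as these authors expected. We also determine the
eigenspaces at the poles. The proofs rest on a factorization of one operator
through the other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The Gauss map has the transfer operator
\[
\cL^{\mathrm{Ma}}_sf(z)=\sum_{n\ge1}(z+n)^{-2s}f\Bigl(\frac1{z+n}\Bigr)
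\]
of Mayer \cite{Ma}. The nearest integer continued fraction algorithm leads to a
second operator $\tilde\cL_s$. Bruggeman and M\"uhlenbruch \cite{BM} used the
cohomology of the modular group to prove that
\begin{equation}\label{BMiso}
\ker(\tilde\cL_s-1)\cong\ker(\cL^{\mathrm{Ma}}_s-1)\oplus\ker(\cL^{\mathrm{Ma}}_s+1)
\qquad(0<\re s<1,\ s\ne\tfrac12).
\end{equation}

The modular group is the case $q=3$ of the Hecke triangle group $\Gamma=G_q$,
generated by $z\mapsto-1/z$ and $z\mapsto z+\la$, where $\la=2\cos\frac\pi q$.
Mayer, M\"uhlenbruch and Str\"omberg \cite{MMS} constructed $\tilde\cL_s$ for
every $q\ge3$. We recall it in \S\ref{s-nm}. It is the direct sum of an even
part $\cL_s^+$ and an odd part $\cL_s^-$. As the counterpart of Mayer's operator
we use, for $\e=\pm1$,
\begin{align*}
\cM^\e_sf(z)&=\sum_{n\ge0}h(z+n\la),\qquad\text{where}\\
h(z)&=\frac{\e f\bigl(\frac1{z+\la}\bigr)}{(z+\la)^{2s}}
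+\sideset{}{'}\sum_{2\le k\le q/2}\biggl(
\frac{f(u_kz)}{(\sigma_{k-1}z+\sigma_k)^{2s}}
+\frac{\e f(1/u_kz)}{(\sigma_kz+\sigma_{k+1})^{2s}}\biggr).
\end{align*}
Here $\sigma_k=\sin\frac{k\pi}q/\sin\frac\pi q$ and
$u_kz=\frac{\sigma_kz+\sigma_{k+1}}{\sigma_{k-1}z+\sigma_k}$, and the prime
gives weight $\frac12$ to a term with $k=q/2$. This operator acts on functions
holomorphic near $[0,\la]$. It is a scalar variant of the accelerated operators
in \cite{MP,Po}, and $\cM_s^\pm=\pm\cL_s^{\mathrm{Ma}}$ if $q=3$.

All these operators are meromorphic in $s$, with at most simple poles in
\[
\Pi=\{\tfrac12,\,0,\,-\tfrac12,\,-1,\,\dots\}.
\]
Define $\ell>0$ by $e^{\ell/2}=\cot\frac\pi{2q}$ for even $q$, and by
$2\sinh\frac\ell4=\cos\frac\pi q/\sin\frac\pi{2q}$ for odd $q$. Put
\[
\Sigma^\e=\Bigl\{-n+\frac{2\pi ik}\ell\;:\;n\in\Z_{\ge0},\ k\in\Z,\
(-1)^{n+qk}=-\e\Bigr\},\qquad\Sigma=\Sigma^+\cup\Sigma^-.
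\]
The main result is the following.

\begin{theorem}\label{thm-main}
Let $q\ge3$, $\e=\pm1$ and $s\in\C\smallsetminus\Pi$. There is an explicit
linear map
\[
\Theta:\ker(\cL_s^\e-1)\longrightarrow\ker(\cM_s^\e-1),
\]
which is bijective if and only if $s\notin\Sigma^\e$. In particular,
\begin{equation}\label{iso}
\ker(\tilde\cL_s-1)\cong\ker(\cM_s^+-1)\oplus\ker(\cM_s^--1)
\qquad(s\notin\Pi\cup\Sigma).
\end{equation}
\end{theorem}

Theorem~\ref{thm-seq} gives the same result for Jordan chains and for twists by
unitary representations. For $q=3$ and $\re s>0$ the inverse of $\Theta$ sends a
solution of $\cL^{\mathrm{Ma}}_sH=\e H$ to $(g(z),\e g(-z))$, where
\[
g(z)=F(z+1)+\e F(-z),\qquad
F(z)=\sum_{r\ge0}\frac{(-\e)^r}{(f_rz+f_{r+1})^{2s}}\,
H\Bigl(\frac{f_{r-1}z+f_r}{f_rz+f_{r+1}}\Bigr),
\]
and the $f_r$ are the Fibonacci numbers, with $f_{-1}=1$, $f_0=0$.

The introduction of \cite{MMS} predicts, for all $q$, an explicit correspondence
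between the $1$-eigenfunctions of $\tilde\cL_s$ and automorphic functions. Adam
and Pohl \cite[\S1]{AP} record that it was still missing for $q>3$. We obtain it
from Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-maass}
Let $q\ge3$ and $0<\re s<1$.
\begin{enumerate}
\item[i)] The Maass cusp forms for $G_q$ of parity $\e$ and eigenvalue $s(1-s)$
are in explicit linear bijection with the solutions of $\cL_s^\e g=g$ that
vanish at $0$. (For such $g$ the series defining $\cL_s^\e g$ converge
absolutely, and we use their sums, also at $s=\frac12$.) If $\e=-1$, all
$1$-eigenfunctions are of this type.
\item[ii)] If $s\ne\frac12$, then $\ker(\tilde\cL_s-1)$ is isomorphic to the
space $\mathrm{Maass}^1_s$ of Maass forms whose constant Fourier term is a
multiple of $y^{1-s}$.
\end{enumerate}
\end{theorem}

It remains to consider $\Sigma$ and $\Pi$. Let $\cA_s$ be a family with at most
a simple pole at $s$. As in \cite{GS}, we define $\ker(\cA_s-1)$ to be the space
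of those $g$ for which some $g'$ satisfies $(\cA_{s+t}-1)(g+tg')\to0$ as
$t\to0$. Where the family is holomorphic, this is the usual kernel.

\begin{theorem}\label{thm-exc}
Let $q\ge3$.
\begin{enumerate}
\item[i)] If $s\in\Sigma^\e$ is not real, then $\ker(\cM_s^\e-1)=0$ and
$\dim\ker(\cL_s^\e-1)=1$. The only possible exception is that $q\ge5$ is odd,
$\e=1$, $\re s=0$, and $s$ is a pole of the scattering coefficient of $G_q$.
\item[ii)] At $s=\frac12$ we have $\ker(\cL_s^+-1)\cong\ker(\cM_s^+-1)$, and
$\ker(\cL_s^--1)$ is isomorphic to the quotient of $\ker(\cM_s^--1)$ by an
explicit line.
\item[iii)] At the other points of $\Pi$ the $1$-eigenspaces have the following
dimensions. Here $d_k$ is the dimension of the space of holomorphic cusp forms
of weight $2k+2$ for $G_q$.
\[
\begin{array}{l|cc|cc}
s&\cL_s^+&\cL_s^-&\cM_s^+&\cM_s^-\\\hline
0&1&0&1&0\\
-k,\ k\ge1\text{ odd}&d_k+1&d_k&d_k+1&d_k+1\\
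-k,\ k\ge2\text{ even}&d_k+1&d_k+1&d_k+1&d_k+1\\
\frac12-k,\ k\ge1&0&0&0&1
\end{array}
\]
\end{enumerate}
\end{theorem}

So for $q=3$ and for all even $q$ the range in \eqref{iso} is optimal: at every
point of $\Sigma\smallsetminus\Pi$ the two sides have different dimensions. We
do not know whether the exception in i) ever occurs. If it does, the eigenspace
is still described by the exact sequence \eqref{seq}.

The correspondence $\Theta$ comes from an identity between operators,
Theorem~\ref{thm-fact}. For $q=3$ this is an operator form of the classical
passage from regular to nearest integer continued fractions by singularization,
see \cite{Kr}. That the Fredholm determinant of $\tilde\cL_s$ has extra zeros,
caused by one closed geodesic that is coded twice, was shown in \cite{MMS}.

Period functions for $G_q$ and their relation to cusp forms are due to M\"oller
and Pohl \cite{MP}, building on \cite{LZ,BLZ}. The weights $\frac12$ for even
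$q$ occur in \cite{MP,Po}. Adam and Pohl \cite{AP} related these period
functions to the accelerated operators of \cite{MP,Po} for $\re s>0$, and our
Proposition~\ref{prop-FE} is a variant of their result. The one-sided averages,
the bootstrap and the separation of singularities come from \cite{LZ,BLZ,BM}.
For $q=3$, the relation of Mayer's operator at negative integers to period
polynomials is found in \cite{CM,LZ}.

\subsection{The transfer operator for the nearest multiple algorithm}\label{s-nm}
We follow \cite{MMS}. Let $Sz=-1/z$, $Tz=z+\la$, $V=ST$ and
$m=\lfloor q/2\rfloor$. The algorithm iterates $x\mapsto Sx\bmod\la$ on
$[-\frac\la2,\frac\la2]$. The orbit of $-\frac\la2$ consists of points
$-\frac\la2=\phi_0<\dots<\phi_\kappa=0$, where
\begin{equation}\label{orbit}
\begin{aligned}
q\text{ even:}&\quad\kappa=m-1,&&V\phi_i=\phi_{i-1}\ \ (1\le i\le\kappa);\\
q\text{ odd:}&\quad\kappa=2m-1,&&V\phi_i=\phi_{i-2}\ \ (2\le i\le\kappa),\quad
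VT\phi_1=\phi_{\kappa-1}.
\end{aligned}
\end{equation}
The intervals $\Phi_i=[\phi_{i-1},\phi_i]$ and $\Phi_{-i}=-\Phi_i$ form a Markov
partition, and
\[
\tilde\cL_sg(x)=\sum_{n:\ |ST^nx|<\la/2}|x+n\la|^{-2s}g(ST^nx).
\]
The restriction $g_i$ of $g$ to $\Phi_i$ is taken holomorphic on a disk
$D_i\supset\Phi_i$ with real center, and continuous on its closure. The disks
are such that the maps $ST^n$ sending $\Phi_i$ into $\Phi_j$ send
$\overline{D_i}$ into a fixed compact subset of $D_j$. The operator $\cL_s^\e$
is the restriction of $\tilde\cL_s$ to the vectors with
$g_{-i}(z)=\e g_i(-z)$. Its components are written out in \eqref{Leven} and
\eqref{Lodd}.

On this Banach space $\tilde\cL_s$ is nuclear, and the main result of \cite{MMS}
reads
\begin{equation}\label{det}
\det(1-\tilde\cL_s)=Z(s)\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell}\bigr),
\end{equation}
where $Z$ is the Selberg zeta function of $G_q$. We need \eqref{det} only in
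\S\ref{s-nonreal}, and there we use only that the product has simple zeros.

\section{Definitions and results}

This section fixes the notation and states the results from which the three
theorems follow. Table~\ref{overview} shows how they fit together.

\subsection{Hecke triangle groups}
Let $Jz=-z$ and $C=JS$, so $Cz=1/z$. We work in
$\tilde\Gamma=\Gamma\cup J\Gamma\subset\mathrm{PGL}(2,\R)$. The elements
\[
u_k=SV^k=\Matrix{\sigma_k}{\sigma_{k+1}}{\sigma_{k-1}}{\sigma_k}
\]
satisfy
\begin{equation}\label{rel}
u_0=u_q=S,\qquad u_1=T,\qquad TV^k=u_{k+1},\qquad JV^k=Cu_k=u_{q-k}C.
\end{equation}
The intervals $u_k[0,\infty]=[\sigma_{k+1}/\sigma_k,\sigma_k/\sigma_{k-1}]$ with
$1\le k\le q-1$ tile $[0,\infty]$. Those with $k\ge2$ lie in $[0,\la]$. In the
group ring we put
\[
X=\sideset{}{'}\sum_{1\le k\le q/2}u_k,\qquad Y=(1+C)X-T,\qquad
K=\begin{cases}-Cu_m&q\text{ odd},\\ \frac12(1-C)u_m&q\text{ even}.\end{cases}
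\]
Then $X+CXC=u_1+\dots+u_{q-1}$. Every group element occurring in $Y$ or $K$ maps
$[0,\infty]$ into $[0,\la]$.

\subsection{Function spaces}
Let $\chi$ be a unitary representation of $\tilde\Gamma$ on a space $W$ of
finite dimension. For $\g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$
with $|ad-bc|=1$, and $f$ with values in $W$, put
\[
f|\g\,(z)=\chi(\g)^{-1}\bigl((cz+d)^2\bigr)^{-s}f(\g z).
\]
This right action is extended linearly to the group ring. We write $\chi=\e$ for
the character that is trivial on $\Gamma$ and has $\chi(J)=\e$. This is the case
of the introduction. Induced representations cover twists of $\tilde\cL_s$ by
unitary representations of $\Gamma$, and hence subgroups of finite index.

For a compact set $I\subset\C$, let $\cO(I)$ be the space of germs of
holomorphic $W$-valued functions on $I$. By $h\in\cO([a,\infty])$ we mean that
$h$ is holomorphic near $[a,\infty)$ and has a convergent expansion
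$h(z)=\sum_{j\ge0}a_j(h)z^{-2s-j}$ for large $z$. For such $h$ we put
$h|\Av=\sum_{n\ge0}h|T^n$, continued meromorphically in $s$; see \S\ref{s-av}.

\subsection{The operators and their factorization}
From now on operators act on the right, and we usually omit $s$ and $\chi$. The
operator of Mayer type is
\[
\cM=Y\Av\qquad\text{on }\cO([0,\la]).
\]
Put $\Psi_i=[\phi_{i-1},0]$ and $E=\bigoplus_{i=1}^\kappa\cO(\Psi_i)$. For
$g\in E$ we set $g_0=0$ and define $g\cQ\in\cO([0,\la])$ by
\[
g\cQ=g_\kappa|V\Av\quad(q\text{ even}),\qquad
g\cQ=g_{\kappa-1}|V+g_\kappa|VT\Av\quad(q\text{ odd}).
\]
Sort the points $ST^nx$ in \S\ref{s-nm} according to the interval $\Phi_j$ that
contains them, and use $JST^{-n}=ST^nJ$ for the negative digits. For even $q$
this gives
\begin{equation}\label{Leven}
(g\cL)_i=g_{i-1}|V+g_\kappa|VT\Av+(g\cQ)|J\qquad(1\le i\le\kappa),
\end{equation}
and for odd $q$
\begin{equation}\label{Lodd}
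\begin{aligned}
(g\cL)_1&=g_{\kappa-1}|VT+g_\kappa|VT^2\Av+(g\cQ)|J,\\
(g\cL)_i&=g_{i-2}|V+g_\kappa|VT\Av+(g\cQ)|J\qquad(2\le i\le\kappa).
\end{aligned}
\end{equation}
These formulas define $\cL$ for every $\chi$.

If a family $\cA$ is holomorphic at $s$, then $\ker_n(1-\cA)$ denotes the kernel
of $1-\cA_{s+t}$ acting on polynomials in $t$ modulo $t^n$. So $\ker_1=\ker$,
and $\ker_n$ describes the Jordan chains of length at most $n$.

\begin{proposition}\label{prop-disk}
The operator $\cL$ acts on $E$. The spaces $\ker$ and $\ker_n$ for $1-\cL$ and
$1-\cM$ agree, by restriction and analytic continuation, with those in the
Banach spaces of \cite{MMS,BM,Ma}.
\end{proposition}

\begin{theorem}\label{thm-fact}
There are an operator $\cR:\cO([0,\la])\to E$ and a nilpotent operator $\cB$ on
$E$, both given by finite sums and entire in $s$, such that
\[
1-\cL=(1-\cQ\cR)(1-\cB),\qquad 1-\cR\cQ=(1-K)(1-\cM).
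\]
\end{theorem}

Let $\Sigma(\chi)$ be the set of $s$ for which $1-K$ is not injective on
$\cO([0,\la])$. We define
\[
\Theta(g)=(g\cQ)|(1-K).
\]

\begin{theorem}\label{thm-seq}
The set $\Sigma(\chi)$ is a discrete subset of the lines
$\re s=0,-1,-2,\dots$, and equals $\Sigma^\e$ if $\chi=\e$. For $s\notin\Pi$
there is an exact sequence
\begin{equation}\label{seq}
0\to\ker(1-K)\xrightarrow{\ \cR\ }\ker(1-\cL)\xrightarrow{\ \Theta\ }
\ker(1-\cM)\to\coker(1-K).
\end{equation}
If also $s\notin\Sigma(\chi)$, then $\Theta$ is an isomorphism from
$\ker_n(1-\cL)$ to $\ker_n(1-\cM)$ for every $n$, with inverse $(1-K)^{-1}\cR$.
\end{theorem}

These three statements imply Theorem~\ref{thm-main}.

\subsection{Period functions}
Let $\FE_s(\chi)$ be the space of real analytic $\psi:(0,\infty)\to W$ that
satisfy $\psi|C=\psi$ and
\begin{equation}\label{fe}
\psi=\psi|(u_1+\dots+u_{q-1}),
\end{equation}
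and have an asymptotic expansion
\begin{equation}\label{as}
\psi(x)\sim\sum_{n\ge-1}c_nx^{-2s-n}\qquad(x\to\infty).
\end{equation}
For $\chi=\e$ we write $\FE_s^\e$. If $s\in\Pi$, we also use the space
$\FE_s^{\e,\log}$, in which an extra term $c\log x$ is allowed in \eqref{as}.

\begin{proposition}\label{prop-FE}
Suppose that $s\notin\Pi$, or that $\chi=\e$. Then $H\mapsto H|(1+C)$ is an
isomorphism from $\ker(1-\cM)$ to $\FE_s(\chi)$, with inverse
$\psi\mapsto\psi|X$.
\end{proposition}

\begin{table}
\[
\begin{array}{ccccccc}
\ker(1-\cL)&\underset{\cR}{\overset{\cQ}{\rightleftarrows}}&\ker(1-\cR\cQ)&
\underset{(1-K)^{-1}}{\overset{1-K}{\rightleftarrows}}&\ker(1-\cM)&
\underset{X}{\overset{1+C}{\rightleftarrows}}&\FE_s(\chi)\\[2mm]
g&&F&&H&&\psi
\end{array}
\]
\caption{The steps of the correspondence for $s\notin\Pi\cup\Sigma(\chi)$.}
\label{overview}
\end{table}

\subsection{Automorphic forms and cohomology}\label{s-aut}
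Here $W=\C$ and $\Gamma$ acts without twist. Let $\cV_s^\omega$, respectively
$\cV_s^\infty$, consist of the functions $f$ on $\R$ such that $f$ and $f|S$ are
real analytic, respectively smooth, on $\R$. Elements of
$\cV_s^{\mathrm{simple}}$ are real analytic outside a finite subset of
$\mathbb P^1_\R$. At a point of that subset they may be a smooth function
divided by a local coordinate; at $\infty$ this condition refers to $f|S$ at
$0$.

The group $H^1_{\mathrm{par}}(\Gamma;\cV_s^\omega,\cV_s^{\mathrm{simple}})$
consists of the classes in $H^1(\Gamma;\cV_s^\omega)$ of those cocycles $c$ for
which $c_T\in\cV_s^{\mathrm{simple}}|(1-T)$. For a function $\psi$ on
$(0,\infty)$, let $\tilde\psi$ be its extension by $-\psi|S$ on $(-\infty,0)$.
We use two known results, both for $0<\re s<1$.
\begin{enumerate}
\item[(A)] \cite[\S3]{MP}. An explicit integral transform maps the Maass cusp
forms of parity $\e$ and eigenvalue $s(1-s)$ bijectively to the real analytic
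solutions of \eqref{fe} with $x^{-2s}\psi(1/x)=\e\psi(x)$ and
$\tilde\psi\in\cV_s^\infty$.
\item[(B)] \cite[Chap.~IV]{BLZ}. For a cofinite group with cusps and
$s\ne\frac12$, we have
$\mathrm{Maass}_s^1\cong H^1_{\mathrm{par}}(\Gamma;\cV_s^\omega,\cV_s^{\mathrm{simple}})$.
\end{enumerate}

\section{The transfer operators on disks and intervals}

We first recall the properties of $\Av$, and then prove
Propositions~\ref{prop-disk} and~\ref{prop-FE}.

\subsection{One-sided averages}\label{s-av}

\begin{lemma}\label{lem-av}
Let $h\in\cO([a,\infty])$.
\begin{enumerate}
\item[i)] If $s\notin\Pi$, then $F=h|\Av$ is the only continuous solution of
$F|(1-T)=h$ on $[a,\infty)$ with an expansion \eqref{as}. It is real analytic.
\item[ii)] Let $\chi=\e$ and $s=\frac{1-j}2\in\Pi$. If $h_t$ is a holomorphic
family for the parameter $s+t$ with $h_0=h$, then
\[
h_t|\Av=\frac{a_j(h)}{2\la t}+F+O(t).
\]
Here $F|(1-T)=h$, and $F$ has an expansion \eqref{as} with the extra term
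$-\la^{-1}a_j(h)\log x$. Up to additive constants, $F$ is the only continuous
solution with an expansion \eqref{as} plus a multiple of $\log x$. We denote it,
modulo constants, by $h|\Av^0$.
\end{enumerate}
The expansions can be differentiated term by term. If $\chi=\e$ and
$s\ne\frac12$, then $a_0(h)=(2s-1)\la c_{-1}$.
\end{lemma}

\begin{proof}
Diagonalize $\chi(T)$ and split off finitely many terms $a_j(h)z^{-2s-j}$ from
$h$. The rest gives an absolutely convergent series. The terms split off give
Hurwitz zeta functions for the eigenvalue $1$, and Lerch zeta functions, entire
in $s$, for the other eigenvalues. Their standard expansions in a right
half-plane give the existence statements; compare \cite[\S3.1]{BM} and
\cite{AP}. The last formula follows by comparing leading terms in $F|(1-T)=h$.

For uniqueness, let $p=p|T$ be non-zero and have such an expansion. Since
$\|p\|$ is periodic, the leading term is $cx^{i\tau}$ with real $\tau$. Then
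\[
\|p(x)-p(y)\|=\|p(x+N\la)-p(y+N\la)\|\to0\qquad(N\to\infty).
\]
So $p$ is constant and $\tau=0$. The exponent $0$ occurs in \eqref{as} only if
$s\in\Pi$.
\end{proof}

Uniqueness gives the following identities of meromorphic families:
\begin{equation}\label{avrel}
h|(1-T)\Av=h,\qquad h|\Av=h+h|T\Av,\qquad h|\Av\,T=h|T\Av.
\end{equation}

\subsection{Extension of eigenfunctions}
Let $\cA$ be an operator for which each $(g\cA)_i$ is a finite linear
combination of terms $g_j|\g$, $g_j|\g\Av$ and $g_j|\g\Av J$. The maps $\g$,
$\g T^n$ and $\g T^nJ$ that occur in these terms are the \emph{branches} from
$i$ to $j$.

A system $I=(I_i)$ of compact intervals, or of closed disks with real centers,
is \emph{invariant} if all branches from $i$ to $j$ map $I_i$ into $I_j$. Then
each Laurent coefficient of $\cA$ at $s$ acts on $\cO(I)=\bigoplus\cO(I_i)$.
Indeed, all but finitely many branches map a fixed neighborhood of $I_i$ close
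to one of the points $\g\infty\in I_j$. Let $\cA^0$ be the constant Laurent
coefficient.

\begin{lemma}\label{lem-boot}
Let $I\subset I'$ be invariant systems, where the $I_i$ are intervals or points.
Give $I_i'$ the Euclidean metric of an analytic coordinate if it is an interval,
and the hyperbolic metric of a larger disk if it is a disk. Suppose that all
branches contract these metrics by a factor $\theta<1$. If $g\in\cO(I)$ and
$g(1-\cA^0)\in\cO(I')$, then $g\in\cO(I')$. The spaces $\ker(1-\cA)$ and
$\ker_n(1-\cA)$ are the same for $I$ and $I'$.
\end{lemma}

\begin{proof}
Let $I_i(r)$ be the set of points of $I_i'$ at distance at most $r$ from $I_i$.
It is compact and convex for the given metric. The branches map $I(r)$ into
$I(\theta r)$, so $\cA^0$ maps $\cO(I(\theta r))$ to $\cO(I(r))$. We have
$g\in\cO(I(r))$ for small $r>0$. The equation $g=g(1-\cA^0)+g\cA^0$ extends $g$
to $I(r/\theta)$, and after finitely many steps to $I'$.

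For $\ker_n$, apply this to the coefficients of $1,t,t^2,\dots$ in turn. At a
pole, $g(1-\cA^0)$ is the residue of $\cA$ applied to $g'$. This has constant
components. It depends on finitely many derivatives of $g'$ only, so $g'$ can be
taken polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-disk}]
By \eqref{orbit} we have, for even $q$,
\[
V\Psi_i\subset\Psi_{i-1}\ \ (i\ge2),\qquad V[0,\infty]=\Psi_\kappa,
\]
and for odd $q$
\[
V\Psi_i\subset\Psi_{i-2}\ \ (i\ge3),\qquad
V[0,\infty]=\Psi_{\kappa-1}\ \ (q\ge5),\qquad VT[\phi_1,\infty]=\Psi_\kappa.
\]
Also $T\Psi_i$ and $J\Psi_i$ lie in $[0,\la]$. So $\cQ$ is well defined, and
$(\Psi_i)$ is invariant for $\cL$. Each branch has the form
$x\mapsto-1/(n\la\pm x)$ and takes values in $[-\frac\la2,0]$. Its derivative is
therefore at most $\la^2/4<1$ in absolute value. Lemma~\ref{lem-boot} applies to
$(\Phi_i)\subset(\Psi_i)$.

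The lemma also applies to $(\Phi_i)\subset(\overline{D_i})$. Slightly larger
disks are still mapped into fixed compact subsets of one another, so their
hyperbolic metrics are uniformly contracted. The Banach space of \cite{MMS} lies
between $\cO(\overline D)$ and $\cO(\Phi)$, and hence has the same kernels.

In \cite{BM} both components live on the unit disk. It is contained in the disk
$D_1$ with diameter $[-2,1]$, and in $D_{-1}=-D_1$. The branches map
$\overline{D_1}$ into the disk with diameter $[-1,0]$, so the same argument
works. Finally, it works for Mayer's disk $|z-1|\le\frac32$, which the branches
map into $|z-1|\le1$.
\end{proof}

\subsection{Eigenfunctions of the operator of Mayer type}\label{s-H}

\begin{proof}[Proof of Proposition~\ref{prop-FE}]
Let $s\notin\Pi$. If $H=H|Y\Av$, then the right-hand side extends $H$ to
$[0,\infty)$, with an expansion \eqref{as}. We get $H|(1-T)=H|Y$, that is,
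\begin{equation}\label{Heq}
H=H|(1+C)X\qquad\text{on }(0,\infty).
\end{equation}
So $\psi=H|(1+C)$ satisfies $\psi|C=\psi$ and $\psi|X=H$. Hence
$\psi=\psi|X(1+C)=\psi|(X+CXC)$, which is \eqref{fe}. Since $H|C$ is analytic at
$\infty$, the function $\psi$ has an expansion \eqref{as}.

Conversely, let $\psi\in\FE_s(\chi)$ and $H=\psi|X$. This is analytic on
$[0,\infty)$, since $u_k0>0$ for $1\le k\le m$. Equation \eqref{fe} gives
$H|(1+C)=\psi$, and so \eqref{Heq}. The function $H=\psi-H|C$ has an expansion
\eqref{as}. By Lemma~\ref{lem-av} we have $H=H|Y\Av$.

Now let $\chi=\e$ and $s=\frac{1-j}2$. Write $\equiv$ for equality modulo
constants, and put
\[
\cH=\{H\in\cO([0,\la]):H\equiv H|Y\Av^0\}.
\]
The same argument shows that $1+C$ and $X$ are inverse isomorphisms between
$\cH$ and $\FE_s^{\e,\log}$. The coefficient of $\log x$ is
$-\la^{-1}a_j(H|Y)$.

The functional $H'\mapsto a_j(H'|Y)$ is not zero. Indeed, $CT$ is the only
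element in $Y$ that maps $\infty$ to $0$, so only this term involves the
derivatives of $H'$ at $0$. By Lemma~\ref{lem-av}~ii), the space $\ker(1-\cM)$
therefore consists of the $H\in\cH$ with $a_j(H|Y)=0$.
\end{proof}

\section{Factorization and Maass forms}

In this section we prove Theorems~\ref{thm-fact} and~\ref{thm-seq}, and
Theorem~\ref{thm-maass} for $s\ne\frac12$.

\subsection{The factorization}

\begin{proof}[Proof of Theorem~\ref{thm-fact}]
For $F\in\cO([0,\la])$, let $F\iota\in E$ be the vector all of whose components
are restrictions of $F|(T+J)$. Put $(g\cB)_1=0$, and for $i\ge2$
\[
(g\cB)_i=\begin{cases}g_{i-1}|V&q\text{ even},\\
g_{i-2}|V+(g_\kappa-g_{\kappa-1})|VT&q\text{ odd}.\end{cases}
\]
Formulas \eqref{Leven}, \eqref{Lodd} and \eqref{avrel} give $\cL=\cB+\cQ\iota$.

For even $q$ the operator $\cB$ is a shift, and hence nilpotent. For odd $q$
consider the differences $\Delta_j=g_{2j+1}-g_{2j}$, $0\le j<m$. The operator
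$\cB$ replaces $\Delta_0$ by $0$, and $\Delta_j$ by $\Delta_{j-1}|V$. So all
differences of $g\cB^m$ vanish, and on such vectors $\cB$ is a shift. Again it
is nilpotent. With $\cR=\iota(1-\cB)^{-1}$ we obtain the first identity.

For the second, let $g=F\cR$. Then $g=F\iota+g\cB$, so $g_1=F|(T+J)$. Put
$N=V+\dots+V^{m-1}$. By \eqref{rel}, for both parities of $q$,
\begin{equation}\label{key1}
(T+J)N=u_2+\dots+u_m+C(u_1+\dots+u_{m-1})=Y+K.
\end{equation}

If $q$ is even, then $g_\kappa|V=g_1|N$, so $g\cQ=F|(Y+K)\Av$. Here $C$ commutes
with $u_m$, and therefore $K(1+C)=0$.

If $q$ is odd, then $\Delta_j=g_1|V^j$, and so
$(g_\kappa-g_{\kappa-1})|VT=g_1|V^mT$. The recursion for the components with
even index then gives $g_{\kappa-1}|V=g_1|(1+V^mT)N$. Using \eqref{avrel} and
$T(1+N)=X$, we find
\[
g\cQ=\bigl(g_{\kappa-1}|V+(g_\kappa-g_{\kappa-1})|VT\bigr)\big|\Av
=g_1|(N+V^mX)\Av.
\]
Moreover
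\begin{equation}\label{key2}
(T+J)V^m=u_{m+1}+Cu_m=Cu_m(C+1)=-K(1+C).
\end{equation}

In both cases $g\cQ$ is thus the average of
\[
F|\bigl(Y+K-K(1+C)X\bigr)=F|(1-K)Y+F|K(1-T).
\]
Since $F|K\in\cO([0,\infty])$, relation \eqref{avrel} gives
\begin{equation}\label{RQ}
\cR\cQ=K+(1-K)Y\Av.
\end{equation}
This is the second identity.
\end{proof}

\subsection{The factor $1-K$}\label{s-K}
Put $A=Cu_m$ for odd $q$, and $A=u_m$ for even $q$. The matrix $A$ is symmetric,
with non-negative entries and determinant $(-1)^q$. Its trace shows that its
largest eigenvalue is $\mu=e^{\ell/4}$ for odd $q$, and $\mu=e^{\ell/2}$ for
even $q$. It has an attracting fixed point $\xi\in(0,1]$ and the repelling fixed
point $-1/\xi$. For even $q$ we have $\xi=1$.

Put $w=\frac{z-\xi}{z+1/\xi}$ and $e_n=(z+1/\xi)^{-2s}w^n$. For $v\in W$,
\[
(ve_n)|A=(-1)^{qn}\mu^{-2(s+n)}\chi(A)^{-1}v\,e_n.
\]
For even $q$ also $(ve_n)|C=(-1)^n\chi(C)v\,e_n$. So $(ve_n)|K=(K_nv)e_n$, where
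\[
K_n=\mu^{-2(s+n)}\chi(A)^{-1}\cdot
\begin{cases}-(-1)^n&q\text{ odd},\\
\frac12\bigl(1-(-1)^n\chi(C)\bigr)&q\text{ even}.\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm-seq}]
Every germ at $\xi$ is a convergent series $\sum v_ne_n$, and $K_n\to0$. So on
$\cO(\{\xi\})$ the kernel and cokernel of $1-K$ are the direct sums of those of
the matrices $1-K_n$. The branches of $K$ preserve $[0,\la]$ and multiply $w$ by
$\pm\mu^{-2}$. By Lemma~\ref{lem-boot}, the kernel and cokernel on
$\cO([0,\la])$ are the same. In particular $1-K$ is invertible if it is
injective.

The non-zero eigenvalues of $K_n$ have absolute value $\mu^{-2(\re s+n)}$. This
gives the first statement on $\Sigma(\chi)$. For $\chi=\e$, the equation $K_n=1$
reads $e^{\ell(s+n)/2}=-(-1)^n\e$ if $q$ is odd. If $q$ is even, it reads
$e^{\ell(s+n)}=1$ and $(-1)^n=-\e$. These conditions describe $\Sigma^\e$.

Let $s\notin\Pi$. By Theorem~\ref{thm-fact} we have
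$\ker_n(1-\cL)=\ker_n(1-\cQ\cR)$. The maps $\cQ$ and $\cR$ are inverse
isomorphisms between this space and
\[
\ker_n(1-\cR\cQ)=\{F:F|(1-K)\in\ker_n(1-\cM)\}.
\]
The remaining statements follow.
\end{proof}

For $\re s>0$ the series $(1-K)^{-1}=\sum_{r\ge0}K^r$ converges. For $q=3$ this
gives the formula in the introduction.

Let $\chi=\e$ and $s\in\Sigma^\e$, with $\re s=-n$. Then $\ker(1-K)=\C e_n$. The
range of $1-K$ is the kernel of the functional
\begin{equation}\label{delta}
\delta\Bigl(\sum_jv_je_j\Bigr)=v_n.
\end{equation}

\subsection{Maass forms}
In the rest of the paper $\chi=\e$. If $\psi$ solves \eqref{fe}, then
$\psi|(1-T)=\psi|(u_2+\dots+u_{q-1})$ is analytic at $\infty$, with leading
coefficient
\begin{equation}\label{a0}
a_0=\sum_{k=2}^{q-1}\sigma_{k-1}^{-2s}\,\psi(\sigma_k/\sigma_{k-1}).
\end{equation}
If $\psi|C=\psi$, then the substitution $k\mapsto q+1-k$ multiplies this sum by
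$\e$. So $a_0=0$ if $\e=-1$. By Lemma~\ref{lem-av}:
\begin{equation}\label{odd}
\text{if }\e=-1,\text{ then }
\begin{cases}c_{-1}=0&\text{for }s\ne\frac12,\\
\text{there is no term }\log x&\text{for }s=\frac12.\end{cases}
\end{equation}

\begin{lemma}\label{lem-ext}
Let $\psi\in\FE_s^\e$. Suppose that $s\notin\Pi$, or that $s=\frac12$ and
$c_{-1}=0$. Then $\tilde\psi\in\cV_s^{\mathrm{simple}}$, and
$\tilde\psi\in\cV_s^\infty$ if and only if $c_{-1}=0$. Moreover
\begin{equation}\label{coc}
\tilde\psi|(1+S)=0,\qquad\tilde\psi|(u_0+\dots+u_{q-1})=0.
\end{equation}
\end{lemma}

\begin{proof}
The first relation is clear. The left-hand side of the second is $V$-invariant
and vanishes on $(0,\infty)$. The intervals $V^k(0,\infty)$ cover
$\mathbb P^1_\R$ up to $q$ points, so it vanishes everywhere else as well.

Thus $\tilde\psi|(1-T)=\psi|(u_2+\dots+u_{q-1})$ on both sides of $\infty$. For
$x<0$ we have $\tilde\psi(x)=-\e\psi(-x)$. So $\tilde\psi$ has expansions
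$|x|^{-2s}\sum_{n\ge-1}c_n^\pm x^{-n}$ at $\pm\infty$, which can be
differentiated, and $c_{-1}^-=\e c_{-1}^+$. The operator $1-T$ sends
$|x|^{-2s}x^{-n}$ to $(2s+n)\la|x|^{-2s}x^{-n-1}+\cdots$. Under our assumptions
the two expansions are therefore equal. This proves the statements at $\infty$,
and $\tilde\psi|S=-\tilde\psi$ gives them at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-maass} for $s\ne\frac12$]
The strip $0<\re s<1$ does not meet $\Sigma$. So Table~\ref{overview} gives
$\ker(1-\cL^\e)\cong\FE_s^\e$. The functions $F$, $H$ and $\psi$ in the table
differ by functions analytic at $\infty$. They have the same coefficient
\[
c_{-1}=\frac{g_\kappa(0)}{(2s-1)\la}.
\]
Part i) now follows from Lemma~\ref{lem-ext}, from (A) and from \eqref{odd}.

For ii) it suffices, by (B), to identify $\FE_s^+\oplus\FE_s^-$ with
$H^1_{\mathrm{par}}(\Gamma;\cV_s^\omega,\cV_s^{\mathrm{simple}})$. We follow the
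argument given for $q=3$ in \cite[\S3.2]{BM}.

Let $\psi\in\FE_s^+\oplus\FE_s^-$. Since $u_k=(TS)^kS$, the relations
\eqref{coc} say that $c_T=0$, $c_S=\tilde\psi$ define a cocycle. By separation
of singularities \cite[\S3.2]{BM} we can write $\tilde\psi=v-v_0$, with $v$
singular at most at $\infty$ and $v_0$ at most at $0$. The function
$v\in\cV_s^{\mathrm{simple}}$ is unique modulo $\cV_s^\omega$. Put
$c'_\g=c_\g-v|(1-\g)$.

The function $c'_S=v|S-v_0$ can be singular only at $0$. Since $c'_S|S=-c'_S$,
it lies in $\cV_s^\omega$. The function $c'_T=-v|(1-T)$ can be singular only at
$\infty$. There it differs from $-\tilde\psi|(1-T)$ by an analytic function, so
it also lies in $\cV_s^\omega$. Thus $c'$ defines a class in the cohomology
group.

Conversely, let $c'$ represent a class, with $c'_T=-v|(1-T)$ and
$v\in\cV_s^{\mathrm{simple}}$. The singularities of $v$ in $\R$ form a finite
$T$-invariant set, so there are none. By Lemma~\ref{lem-av}, $v$ is unique. The
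cocycle $c_\g=c'_\g+v|(1-\g)$ depends only on the class of $c'$ and has $c_T=0$.
The restriction of $c_S$ to $(0,\infty)$ is analytic and solves \eqref{fe}. It
has expansions at both ends, so its even and odd parts lie in $\FE_s^\pm$. The
two constructions are inverse to each other.
\end{proof}

\section{Exceptional points and poles}

We now prove Theorem~\ref{thm-exc} and the remaining case of
Theorem~\ref{thm-maass}.

\subsection{A maximum principle}
The function $1-x^{-2s}$ is an odd solution of \eqref{fe} for every $s$, because
the sum telescopes. Differentiation in $s$ shows that $\log x$ is a solution for
$s=0$.

\begin{lemma}\label{lem-max}
Let $\psi$ be a continuous solution of \eqref{fe}, and put $b(x)=x^s\psi(x)$.
\begin{enumerate}
\item[i)] If $\re s\ge1$ and $b\to0$ at $0$ and $\infty$, then $\psi=0$.
\item[ii)] If $s>1$, $\psi$ is real and $b\to+\infty$ at $0$ and $\infty$, then
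$\psi>0$.
\item[iii)] We have $\FE_s^\pm=0$ for $\re s>1$. Also $\FE_1^-=0$ and
$\FE_1^+=\C x^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{fe} reads $b(x)=\sum_kp_k(x)^sb(u_kx)$, where
\[
p_k(x)=\frac x{(\sigma_{k-1}x+\sigma_k)(\sigma_kx+\sigma_{k+1})}
=\frac{\sigma_kx}{\sigma_kx+\sigma_{k+1}}-\frac{\sigma_{k-1}x}{\sigma_{k-1}x+\sigma_k}.
\]
So $p_k>0$ and $\sum_kp_k=1$. In i), a positive maximum of $|b|$ at $x$ would
also be attained at $Tx,T^2x,\dots$, which is impossible. In ii), a negative
minimum is excluded by $\sum p_k^s<1$. A zero at $x$ would then give zeros at all
$T^nx$, which is impossible too.

For iii), note that $b(1/x)=\e b(x)$ and that $x^{-1}$ is a solution for $s=1$.
Apply i) to $\psi$, or to $\psi-c_{-1}x^{-1}$ if $s=1$, using \eqref{odd} in the
odd case.
\end{proof}

\subsection{The non-real points of $\Sigma$}\label{s-nonreal}

\begin{proof}[Proof of Theorem~\ref{thm-exc} i)]
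By \eqref{seq} it suffices to show that $\ker(1-\cM^\e)=0$.

Let $\e=-1$ and $\psi\in\FE_s^-$. By \eqref{odd} and Lemma~\ref{lem-ext} we have
$\tilde\psi\in\cV_s^\infty$. For non-real $s$, the $\mathrm{PSL}(2,\R)$-modules
$\cV_s^\infty$ and $\cV_{1-s}^\infty$ are isomorphic \cite[Chap.~VII]{GGV}. The
image of $\tilde\psi$ satisfies \eqref{coc} for the parameter $1-s$. Since
$\re(1-s)\ge1$, it vanishes on $(0,\infty)$ by Lemma~\ref{lem-max}~i), and hence
everywhere. So $\psi=0$.

Let $\e=1$ and $\re s=-n$, and suppose that $0\ne H\in\ker(1-\cM^+)$. For the
parameter $s+t$ we have $e_n|(1-K)=\alpha te_n+O(t^2)$ with $\alpha\ne0$. Choose
$\beta$ with $\delta(H-\alpha\beta e_n)=0$. By \eqref{delta} there is $F_1$ such
that $F=\beta e_n+tF_1$ satisfies $F|(1-K)=tH$ modulo $t^2$. Then $F$ and $te_n$
are linearly independent elements of $\ker_2(1-\cR\cQ)$.

The order of vanishing of a Fredholm determinant is at least the dimension of
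$\ker_2$ \cite{GS}. So $\det(1-\tilde\cL)$ has a zero of order at least $2$ at
$s$, and $Z(s)=0$ by \eqref{det}. The non-real zeros of $Z$ in $\re s<\frac12$
are the poles of the scattering coefficient $\varphi$, that is, the zeros of
$\varphi(1-s)$ \cite[Chap.~10, \S5]{He}. For $\re z>1$,
\[
\varphi(z)=\sqrt\pi\,\frac{\Gamma(z-\frac12)}{\Gamma(z)}\,\la^{-2z}\sum_\g c_\g^{-2z}.
\]
Here $\g$ runs over the non-trivial double cosets in
$\langle T\rangle\backslash G_q/\langle T\rangle$, and $c_\g>0$ is the lower left
entry.

The disks $\g\{y>1\}$, for $\g\notin\langle T\rangle$, have Euclidean area
$\frac\pi4c_\g^{-4}$. The set $\{y>1\}$ lies in the union of the $T$-translates
of the standard fundamental domain. So distinct disks are disjoint, and they lie
in the union of the half-disks $|z-j\la|<1$, $j\in\Z$. This union has area less
than $\frac\pi2$ per period. Hence $\sum c_\g^{-4}<2$. The coset of $S$
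contributes $1$, so the other terms add up to less than $1$. It follows that
$\varphi(z)\ne0$ for $\re z\ge2$.

This forces $n=0$. For even $q$ the set $\Sigma^+$ has no points with $n=0$. For
$q=3$ the function $\varphi(z)$ is a gamma factor times
$\zeta(2z-1)/\zeta(2z)$, which has no zeros on $\re z=1$.
\end{proof}

\subsection{The poles}
Let $s=\frac{1-j}2\in\Pi$. With $\cH\cong\FE_s^{\e,\log}$ as in \S\ref{s-H}, put
\[
\cF=\{F\in\cO([0,\la]):F|(1-K)\in\cH\}.
\]

\begin{proposition}\label{prop-pole}
If $\e=1$, then $\cR$ is an isomorphism from
$\{F:F|(1-K)\in\ker(1-\cM)\}$ to $\ker(1-\cL)$. If $\e=-1$, it induces an
isomorphism from $\cF/\C$ to $\ker(1-\cL)$, and the constant $1\in\cF$ has the
period function $1-x^{-2s}$.
\end{proposition}

\begin{proof}
Write $\cQ_{s+t}=t^{-1}\rho+\cQ^0+O(t)$ and $\cR=\cR_s$. By Lemma~\ref{lem-av},
$\rho$ is a non-zero map onto the constants. For $H=F|(1-K)$, the Laurent
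coefficients of \eqref{RQ} give
\[
F\cR\rho=\frac{a_j(H|Y)}{2\la},\qquad F-F\cR\cQ^0\equiv H-H|Y\Av^0.
\]
So $F\in\cF$ if and only if $F\equiv F\cR\cQ^0$. Since $1-\cB$ is holomorphic and
invertible, $\ker(1-\cL)=\ker(1-\cQ\cR)$. Note also that $1|(T+J)=1+\e$ for
every value of the parameter.

If $\e=1$, then $\cR$ is injective on constants. So $g\in\ker(1-\cQ\cR)$ if and
only if $g\rho=0$ and $g=(g\cQ^0+c)\cR$ for some constant $c$. These $g$ are
exactly the $F\cR$ with $F\in\cF$ and $F\cR\rho=0$. If $F\in\cF$ and $F\cR=0$,
then $F$ is constant, and hence zero.

If $\e=-1$, then $\cR_{s+t}$ annihilates the constants. So $\cQ\cR$ is
holomorphic at $s$, with value $\cQ^0\cR$. Its fixed vectors are the $F\cR$ with
$F\in\cF$, and $F\cR=0$ exactly for constant $F$. Finally $1|K(1+C)=0$, by
\eqref{key2} if $q$ is odd and by $K(1+C)=0$ if $q$ is even. So
$1|(1-K)(1+C)=1-x^{-2s}$.
\end{proof}

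\begin{proof}[Proof of Theorem~\ref{thm-exc} ii) and of Theorem~\ref{thm-maass}
for $s=\frac12$]
Here $1-K$ is invertible, and $\FE_s^{-,\log}=\FE_s^-$ by \eqref{odd}. So
Theorem~\ref{thm-exc}~ii) follows from Proposition~\ref{prop-pole}. The line is
the one with period function $1-1/x$.

The condition $g\rho=0$ now means $g_\kappa(0)=0$. Under this condition $g\cQ^0$
is the sum of the convergent series, and tends to $0$ at $\infty$. So the
solutions in Theorem~\ref{thm-maass}~i) correspond to the $F\in\cF$ that tend to
$0$ at $\infty$. These correspond to the $\psi\in\FE_s^\e$ with $c_{-1}=0$.
Apply Lemma~\ref{lem-ext} and (A). For $\e=-1$, every class in $\cF/\C$ contains
such an $F$.
\end{proof}

Now let $j\ge1$. We determine $\FE_s^+$ and $\FE_s^{-,\log}$. If $\psi$ is in one
of these spaces, then by Bol's identity $\psi^{(j)}$ solves \eqref{fe} for the
parameter $1-s=\frac{1+j}2$, with parity $(-1)^j\e$. If $c_{-1}=0$, then
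$\psi^{(j)}\in\FE^\pm_{1-s}$. Lemma~\ref{lem-max}~iii) then shows that $\psi$ is
a polynomial of degree less than $j$ if $j\ge2$. If $j=1$, it is a multiple of
$\log x$, since non-zero constants do not solve \eqref{fe}. By \eqref{odd} this
covers all odd solutions.

Let $\psi$ be a polynomial solution of degree less than $j$. Let
$\mathrm{SL}(2,\R)$ act with the factor $(cx+d)^{j-1}$, and use the matrices
$u_k$ of \S2.1, with $S=u_q$ and $V=ST$. Applying $1-V$ to \eqref{fe} gives
$\psi|(1-ST)=\psi|(T-S)$. So
\begin{equation}\label{const}
\psi|(1+S)\text{ is periodic, and hence constant.}
\end{equation}

\subsubsection*{The case $s=\frac12-k$, $k\ge1$}
Here $j=2k$. Suppose that $\psi\in\FE_s^+$ has $c_{-1}\ne0$. After scaling and
taking real parts, $\psi^{(j)}$ is a real even solution with
$\psi^{(j)}=1+O(x^{-j-1})$. It is positive by Lemma~\ref{lem-max}~ii), so the sum
\eqref{a0} for $\psi^{(j)}$ is positive. But this sum is the coefficient of
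$x^{-j-1}$ in $\psi^{(j)}|(1-T)=O(x^{-j-2})$, a contradiction.

So all solutions are polynomials. Since $S^2$ acts as $-1$, we have
$2\psi=\psi|(1+S)(1-S)$. By \eqref{const}, $\psi$ is a multiple of $1-x^{j-1}$.
As $s\notin\Sigma$, Propositions~\ref{prop-FE} and~\ref{prop-pole} give the last
row of the table in Theorem~\ref{thm-exc}.

\subsubsection*{The case $s=0$}
We have $\FE_0^{-,\log}=\C\log x$, so $\FE_0^-=0$. For $\psi=\log x$,
\[
\delta(\psi|X)=\sideset{}{'}\sum_{1\le k\le q/2}\log(u_k\xi)>0.
\]
Indeed $u_k\xi>1$ for $k<q/2$, and $u_{q/2}\xi=1$. So for $\e=-1$ we have
$\cF=\ker(1-K)=\C$, and $\ker(1-\cL^-)=0$.

An element of $\FE_0^+$ is determined by $c_{-1}$. The derivative of $x+1/x$
solves \eqref{fe} for the parameter $1$, so $x+1/x$ solves \eqref{fe} for $s=0$
up to a constant. As $q\ne2$, adding a suitable constant gives a solution. So
$\dim\FE_0^+=1$. Since $0\notin\Sigma^+$, this proves the first row.

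\subsection{Negative integers and cycle integrals}
Let $s=-k$ with $k\ge1$. The constant in \eqref{const} is now $S$-invariant, and
hence zero. So the polynomial solutions of \eqref{fe} are the values $c_S$ of the
cocycles with $c_T=0$, with coefficients in the polynomials of degree at most
$2k$.

For a holomorphic modular form $f=\sum_{n\ge0}b_ne^{2\pi inz/\la}$ of weight
$2k+2$, put
\[
\hat f=\sum_{n\ge1}b_n\Bigl(\frac\la{2\pi in}\Bigr)^{2k+1}e^{2\pi inz/\la},
\qquad\psi_f=\hat f|(1-S).
\]
The function $\hat f+b_0z^{2k+1}/(2k+1)!$ is an Eichler integral of $f$. So
$\psi_f$ is a polynomial of degree at most $2k$ minus
$b_0(z^{2k+1}+z^{-1})/(2k+1)!$. From $\hat f|T=\hat f$ and $TSu_i=u_{i+1}$ we get
\begin{equation}\label{tel}
\psi_f|u_i=\hat f|(u_i-u_{i+1}).
\end{equation}
Hence $\psi_f$ solves \eqref{fe}, and $\psi_f|(1+C)\in\FE_s^\e$.

We use the Eichler--Shimura isomorphism \cite[Theorem~8.4]{Sh}. It says that,
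modulo $1-x^{2k}$, the space of polynomial solutions is the direct sum of two
spaces of dimension $d_k$. The first consists of the $\psi_f$ for cusp forms $f$.
The second comes from the antiholomorphic forms $f(-\bar z)$, and is the image of
the first under $C$. The Eisenstein series gives an even solution with
$c_{-1}\ne0$. Therefore
\[
\dim\FE_s^+=d_k+1,\qquad\FE_s^{-,\log}=\FE_s^-,\qquad\dim\FE_s^-=d_k+1.
\]
These spaces are spanned by the $\psi_f|(1+C)$, together with $1-x^{2k}$ in the
odd case.

For $\e=(-1)^k$ the operator $1-K$ is invertible, and
Proposition~\ref{prop-pole} gives the entries of the table. For $\e=(-1)^{k+1}$
we have to compute $\delta$ on $\cH$. Put $\eta=A^2=u_{m+1}u_m$ for odd $q$, and
$\eta=u_m$ for even $q$. Put $R(\tau)=(\tau-\xi)(\tau+1/\xi)$.

\begin{lemma}\label{lem-cycle}
Let $\e=(-1)^{k+1}$. There is a constant $c\ne0$ such that for all $f$ and all
$\tau_0$ in the upper half-plane
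\[
\delta\bigl(\psi_f|(1+C)X\bigr)=c\int_{\tau_0}^{\eta^{-1}\tau_0}f(\tau)R(\tau)^k\,d\tau.
\]
\end{lemma}

\begin{proof}
By \S\ref{s-K}, the functional $\delta$ on germs at $\xi$ is invariant under $K$
and under $\eta$. For even $q$ it changes sign under $C$. We use \eqref{tel} and
$\hat f|Su_m=\hat f|u_{m+1}$.

For odd $q$ we have $\psi_f|X=\hat f|(1-u_{m+1})$ and
\[
\psi_f|CXK=-\psi_f|(u_{m+1}+\dots+u_{q-1})u_m=\hat f|(u_{m+1}-\eta).
\]
So the left-hand side in the lemma is $\delta\bigl(\hat f|(1-\eta)\bigr)$. For
even $q$ it is the value of $\delta$ on
\[
\psi_f|(X-CXC)=\hat f|(1+S)(1-u_m)=2\hat f|(1-\eta)-\psi_f|(1-\eta),
\]
which is $2\delta\bigl(\hat f|(1-\eta)\bigr)$.

The function $\hat f$ differs from
$\frac1{(2k)!}\int_{\tau_0}^zf(\tau)(z-\tau)^{2k}d\tau$ by a polynomial $p$, and
$\delta(p|(1-\eta))=0$. So we may replace $\hat f|(1-\eta)$ by
$\frac1{(2k)!}\int_{\tau_0}^{\eta^{-1}\tau_0}f(\tau)(z-\tau)^{2k}d\tau$. Finally
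write $z-\tau$ as a linear combination of $z-\xi$ and $z+1/\xi$. This gives
\[
\delta\bigl((z-\tau)^{2k}\bigr)=(-1)^k\binom{2k}k(\xi+1/\xi)^{-2k}R(\tau)^k.\qedhere
\]
\end{proof}

Such cycle integrals are classical; see \cite{KZ} for the modular group.

\begin{proof}[End of the proof of Theorem~\ref{thm-exc} iii)]
Let $k$ be even, so $\e=-1$. Since $\tau^2R(S\tau)=-R(\tau)$, the form
$fR^k\,d\tau$ is $S$-invariant. Since $\eta$ is symmetric, $S\eta S=\eta^{-1}$.
So the substitution $\tau\mapsto S\tau$ changes the sign of the cycle integral,
and the integral vanishes. The solution $1-x^{2k}$ corresponds to $1|(1-K)$, on
which $\delta$ vanishes as well. Thus $\delta=0$ on $\cH$, and
$\dim\cF=d_k+2$. Proposition~\ref{prop-pole} gives $\dim\ker(1-\cL^-)=d_k+1$.

Let $k$ be odd, so $\e=1$. Take the Eisenstein series
$f(\tau)=\sum_{\langle T\rangle\backslash\Gamma}(c\tau+d)^{-2k-2}$, and unfold
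the integral along the axis of $\eta$, following Hecke. Up to sign we get the
sum, over $\langle T\rangle\backslash\Gamma/\langle\eta\rangle$, of
\[
\int_{-1/\xi}^\xi\frac{R(\tau)^k\,d\tau}{(c\tau+d)^{2k+2}}
=\frac{(-1)^k\,k!^2}{(2k+1)!}\,
\frac{(\xi+1/\xi)^{2k+1}}{\bigl((d+c\xi)(d-c/\xi)\bigr)^{k+1}}.
\]
As $k+1$ is even, all terms are non-zero and have the same sign. So $\delta$ does
not vanish on $\ker(1-\cM^+)$. Proposition~\ref{prop-pole} gives
$\dim\ker(1-\cL^+)=1+d_k$.
\end{proof}

\begin{thebibliography}{MMS}

\bibitem[AP]{AP} A.~Adam, A.~Pohl, \emph{A transfer-operator-based relation
between Laplace eigenfunctions and zeros of Selberg zeta functions}, Ergodic
Theory Dynam. Systems \textbf{40} (2020); arXiv:1606.09109.

\bibitem[BLZ]{BLZ} R.~Bruggeman, J.~Lewis, D.~Zagier, \emph{Period functions for
Maass wave forms and cohomology}, Mem. Amer. Math. Soc. \textbf{237} (2015),
no.~1118.

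\bibitem[BM]{BM} R.~W.~Bruggeman, T.~M\"uhlenbruch, \emph{Eigenfunctions of
transfer operators and cohomology}, J. Number Theory \textbf{129} (2009),
158--181; arXiv:0707.1203.

\bibitem[CM]{CM} C.-H.~Chang, D.~Mayer, \emph{The transfer operator approach to
Selberg's zeta function and modular and Maass wave forms for
$\mathrm{PSL}(2,\Z)$}, in: Emerging applications of number theory, IMA Vol.
Math. Appl. \textbf{109}, Springer, 1999.

\bibitem[GGV]{GGV} I.~M.~Gel'fand, M.~I.~Graev, N.~Ya.~Vilenkin,
\emph{Generalized functions}, Vol.~5, Academic Press, 1966.

\bibitem[GS]{GS} I.~C.~Gohberg, E.~I.~Sigal, \emph{An operator generalization of
the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb.
\textbf{13} (1971), 603--625.

\bibitem[He]{He} D.~A.~Hejhal, \emph{The Selberg trace formula for
$\mathrm{PSL}(2,\R)$}, Vol.~2, Lecture Notes in Math. \textbf{1001}, Springer,
1983.

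\bibitem[KZ]{KZ} W.~Kohnen, D.~Zagier, \emph{Modular forms with rational
periods}, in: Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[Kr]{Kr} C.~Kraaikamp, \emph{A new class of continued fraction
expansions}, Acta Arith. \textbf{57} (1991), 1--39.

\bibitem[LZ]{LZ} J.~Lewis, D.~Zagier, \emph{Period functions for Maass wave
forms.~I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem[Ma]{Ma} D.~Mayer, \emph{On the thermodynamic formalism for the Gauss
map}, Comm. Math. Phys. \textbf{130} (1990), 311--333.

\bibitem[MMS]{MMS} D.~Mayer, T.~M\"uhlenbruch, F.~Str\"omberg, \emph{The transfer
operator for the Hecke triangle groups}, Discrete Contin. Dyn. Syst. \textbf{32}
(2012); arXiv:0912.2236.

\bibitem[MP]{MP} M.~M\"oller, A.~D.~Pohl, \emph{Period functions for Hecke
triangle groups, and the Selberg zeta function as a Fredholm determinant},
Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1103.5235.

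\bibitem[Po]{Po} A.~D.~Pohl, \emph{Odd and even Maass cusp forms for Hecke
triangle groups, and the billiard flow}, Ergodic Theory Dynam. Systems
\textbf{36} (2016); arXiv:1303.0528.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of
automorphic functions}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
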